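\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Short proofs of bounds on interval colouring thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An \emph{interval colouring} of a graph is a proper edge-colouring by positive integers in which the colours at each vertex are consecutive. Let $\theta(n)$ be the least $k$ such that every $n$-vertex graph is an edge-disjoint union of at most $k$ graphs admitting such a colouring. Axenovich, Gir\~ao, Hollom, Portier, Powierski, Savery, Tamitegama, and Versteegen proved that $\theta(n)=\Omega(\log(n)/\log\log(n))$ and $\theta(n)\leq n^{5/6+o(1)}$. We give short proofs of the stronger bounds $\theta(n)=\Omega(\log(n))$ and $\theta(n)\leq 8n^{2/3}$, using only Hoeffding's inequality and Hall's theorem. With one further argument we obtain $\theta(n)=O(\log^6(n))$, which confirms their conjecture that $\theta(n)=n^{o(1)}$.
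\end{abstract}

\section{Introduction}\label{sec:intro}

A proper colouring of the edges of a graph by positive integers is an \emph{interval colouring} if the colours seen at any one vertex are consecutive, and a graph with such a colouring is \emph{interval colourable}. The definition is due to Asratian and Kamalian~\cite{AK}. A triangle has no interval colouring, but every tree has one: work away from a root, giving the edges below each vertex the colours which immediately follow that of the edge above it.

Asratian, Casselgren, and Petrosyan~\cite{ACP} defined the \emph{interval colouring thickness} $\theta(G)$ as the least number of interval colourable subgraphs whose edge sets partition $E(G)$. Let $\theta(n)$ and $\theta'(m)$ be its largest values over graphs with $n$ vertices and with $m$ edges respectively. It was shown in~\cite{ACP} that $\theta(n)=O(n)$ and $\theta'(m)=O(\sqrt m)$, and by Axenovich and Zheng~\cite{AZ} that $\theta(n)=o(n)$. The best bounds we are aware of are those of Axenovich, Gir\~ao, Hollom, Portier, Powierski, Savery, Tamitegama, and Versteegen~\cite{Main}, namely
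\[
\Omega\left(\frac{\log(n)}{\log\log(n)}\right)\leq\theta(n)\leq n^{5/6+o(1)}
\quad\text{and}\quad
\Omega\left(\frac{\log(m)}{\log\log(m)}\right)\leq\theta'(m)\leq m^{5/11+o(1)}.
\]
The purpose of this note is to give simpler proofs of these four inequalities. Each of them is strengthened in the process.

\begin{theorem}\label{thm:ub}
For all $m$ and $n$, we have $\theta'(m)\leq 10m^{1/3}$ and $\theta(n)\leq 8n^{2/3}$.
\end{theorem}

The upper bounds in~\cite{Main} rest on a theorem of R\"odl and Wysocka~\cite{RW} about regular subgraphs, and the exponents arise as limits of an iteration between $\theta(n)$ and $\theta'(m)$. Our proof, in Section~\ref{sec:ub}, needs neither ingredient. The point is that a union of edge-disjoint matchings is interval colourable as soon as their vertex sets are nested, and an argument of Pyber~\cite{P} produces such matchings directly from Hall's theorem.

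\begin{theorem}\label{thm:lb}
We have $\theta(n)=\Omega(\log(n))$ and $\theta'(m)=\Omega(\log(m))$.
\end{theorem}

We prove this in Section~\ref{sec:lb}. As in~\cite{Main}, the graph is a union of random bipartite graphs of densities $1/2,1/4,1/8,\dots$ which share one side. The analysis in~\cite{Main} passes to a well-separated set of densities, finds a subgraph of small diameter at each of them, and bounds the overlaps of these subgraphs. We replace these steps by a single weighted sum of degrees. No density is discarded, and this is why the factor $\log\log(n)$ disappears.

Sections~\ref{sec:lb} and~\ref{sec:ub} make up the whole of our proof of the four inequalities. Section~\ref{sec:polylog} is a supplement, in which we use nested matchings more economically to confirm the conjecture from~\cite{Main} that $\theta(n)=n^{o(1)}$.

\begin{theorem}\label{thm:polylog}
We have $\theta(n)=O(\log^6(n))$ and $\theta'(m)=O(\log^6(m))$.
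\end{theorem}

Throughout, graphs are finite and simple, logarithms are to base $2$, and $[t]=\{1,\dots,t\}$.

\section{The lower bound}\label{sec:lb}

In an interval colouring, the colours at a vertex of small degree are close together. This fact was exploited by Sevastianov~\cite{S} and in~\cite{Main}, and we use it in the following form.

\begin{observation}\label{obs:least}
Let $H$ be an interval coloured bipartite graph with parts $A$ and $B$. For $b\in B$ let $f_H(b)$ be the least colour at $b$, or $0$ if $b$ is isolated. If $K$ is an interval of colours which all appear at $v\in A$, then
\[
|K|\leq |N_H(v)\cap f_H^{-1}(K)|+|A|.
\]
\end{observation}

\begin{proof}
If $vb$ has colour $c\in K$, then $c-|A|<f_H(b)\leq c$, since $b$ has degree at most $|A|$. Thus $f_H(b)\in K$ unless $c$ is among the $|A|$ smallest elements of $K$.
\end{proof}

If $B$ is sorted according to $f_H$, then $f_H^{-1}(K)$ is an interval of the resulting order. We therefore look for a graph in which, however $B$ is sorted, some neighbourhoods are evenly spread over all intervals.

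\begin{lemma}\label{lem:random}
Let $n$ be sufficiently large, $t=\lfloor\log(n)/5\rfloor$, and $s=n^{3/4}$. There is a bipartite graph $G$ with parts $A$ and $B$, where $|A|\leq s$ and $|B|=n$, with the following property. Given any $t$ linear orders of $B$, there are $v_1,\dots,v_t\in A$ such that
\begin{equation}\label{eq:even}
\bigl|\,|N_G(v_i)\cap J|-2^{-i}|J|\,\bigr|\leq s
\end{equation}
whenever $i\in[t]$ and $J\subseteq B$ is an interval in one of the orders.
\end{lemma}

\begin{proof}
Let $A$ consist of disjoint sets $A_1,\dots,A_t$ of size $\lceil n^{2/3}\rceil$, and join each vertex of $A_i$ to each vertex of $B$ independently with probability $2^{-i}$. Hoeffding's inequality~\cite{Ho} states that a sum of at most $n$ independent $\{0,1\}$-valued variables differs from its mean by more than $s$ with probability at most $2e^{-2s^2/n}$. Hence, for fixed orders, a given vertex of $A_i$ is unsuitable as $v_i$ with probability at most $tn^2\cdot 2e^{-2\sqrt n}\leq e^{-\sqrt n}$. By independence, all vertices of $A_i$ are unsuitable with probability at most $e^{-n^{7/6}}$. There are only $t(n!)^t=e^{O(n\log^2(n))}$ choices for $i$ and the orders, so a union bound finishes the proof.
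\end{proof}

We shall give the edges at $v_i$ weight $2^i$. Their total weight is then about $tn$, and we will see that each part of a decomposition receives weight at most $3n$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $G$ be as in Lemma~\ref{lem:random}. We show that $\theta(G)\geq(t-1)/3$. This suffices, since $G$ has at most $2n$ vertices and at most $n^2$ edges, and the functions $\theta$ and $\theta'$ are non-decreasing.

Suppose that $G$ is edge-decomposed into $k\leq t$ interval coloured spanning subgraphs. For each such subgraph $H$, order $B$ so that $f_H$ is non-decreasing. Choose $v_1,\dots,v_t$ satisfying~\eqref{eq:even} for all $k$ of these orders.

Fix one subgraph $H$. Let $I_i$ be the (possibly empty) interval of colours at $v_i$ in $H$, and let $K_i=I_i\setminus\bigcup_{j>i}I_j$. Then $K_i$ is a disjoint union of at most $t$ intervals. Applying Observation~\ref{obs:least} and then~\eqref{eq:even} to each of them gives
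\[
|K_i|\leq 2^{-i}|f_H^{-1}(K_i)|+2ts.
\]
The sets $K_1,\dots,K_t$ are disjoint, and hence so are their preimages in $B$. As $I_i\subseteq\bigcup_{j\geq i}K_j$ and $2^tts=o(n)$, we obtain
\[
\sum_{i=1}^t2^id_H(v_i)\leq\sum_{i=1}^t\sum_{j=i}^t2^i|K_j|\leq\sum_{j=1}^t2^{j+1}|K_j|\leq 2n+2^{t+3}ts\leq 3n.
\]
Now sum over the $k$ subgraphs and use~\eqref{eq:even} with $J=B$ to get
\[
3kn\geq\sum_{i=1}^t2^id_G(v_i)\geq tn-2^{t+1}s\geq(t-1)n.\qedhere
\]
\end{proof}

\section{The upper bound}\label{sec:ub}

A \emph{chain} is a sequence $M_1,\dots,M_d$ of edge-disjoint matchings with $V(M_1)\supseteq\dots\supseteq V(M_d)$. The union of a chain is interval colourable: if $M_i$ is given colour $i$, then the colours at every vertex form an initial segment of $[d]$.

The next lemma is due to Pyber~\cite{P}; see also~\cite[Lemma~2.2]{BKPSTW}. Alon, Krivelevich, and Sudakov~\cite{AKS} used it for a purpose close to ours, namely to find nearly regular subgraphs with $\Omega(d^2)$ edges. We include the proof.

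\begin{lemma}\label{lem:chain}
A bipartite graph $G$ with minimum degree at least $d\in\mathbb N$ contains a chain $M_1,\dots,M_d$ with $|M_i|\geq d-i+1$ for all $i\in[d]$.
\end{lemma}

\begin{proof}
Let $X_0$ be a part of $G$ which is at least as large as the other. For $i=1,\dots,d$ in turn, write $N_i$ for neighbourhoods in $G-M_1-\dots-M_{i-1}$, a graph of minimum degree at least $d-i+1$. Suppose that $X_{i-1}$ is non-empty and $|N_i(X_{i-1})|\leq|X_{i-1}|$, as is true for $i=1$. Let $X_i$ be a minimal non-empty subset of $X_{i-1}$ with $|N_i(X_i)|\leq|X_i|$.

By minimality, $|N_i(S)|>|S|$ for every non-empty $S\subsetneq X_i$. It follows that $|N_i(X_i)|=|X_i|$: this is clear if $|X_i|=1$, and otherwise we take $S$ to be $X_i$ less one vertex. Hall's theorem now gives a perfect matching $M_i$ between $X_i$ and $N_i(X_i)$ which avoids the earlier matchings, and $|M_i|=|N_i(X_i)|\geq d-i+1$. Since $N_{i+1}(X_i)\subseteq N_i(X_i)$, the construction can continue, and it does so inside $V(M_i)$.
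\end{proof}

A dense graph thus contains a large chain. In a sparse connected graph we remove a spanning tree instead, as is done in~\cite{Main}.

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
We prove by induction on $m$ that a graph $G$ with $m$ edges has $\theta(G)\leq10m^{1/3}$, the case $m=0$ being trivial. The thickness of a graph is the largest thickness of a component, so we may take $G$ to be connected, with $n\geq2$ vertices. Let $h$ be the largest number of edges in an interval colourable subgraph of $G$.

A spanning tree shows that $h\geq n/2$. Next, take a bipartite subgraph with at least $m/2$ edges and repeatedly delete vertices of degree less than $m/(2n)$. Fewer than $m/2$ edges are lost, so a graph of minimum degree $d\geq m/(2n)$ remains. By Lemma~\ref{lem:chain} we have $h\geq d^2/2\geq m^2/(8n^2)$. Therefore
\[
h^3\geq\left(\frac n2\right)^2\cdot\frac{m^2}{8n^2}=\frac{m^2}{32},
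\]
and so $h\geq\frac3{10}m^{2/3}$. By induction and the concavity of $x\mapsto x^{1/3}$,
\[
\theta(G)\leq1+10(m-h)^{1/3}\leq1+10m^{1/3}-\frac{10h}{3m^{2/3}}\leq10m^{1/3}.
\]
Finally, $\theta(n)\leq10(n^2/2)^{1/3}\leq8n^{2/3}$ for every $n$.
\end{proof}

\section{A polylogarithmic upper bound}\label{sec:polylog}

We deduce Theorem~\ref{thm:polylog} from the following lemma.

\begin{lemma}\label{lem:large}
A bipartite graph $G$ with $n$ vertices and minimum degree $d\geq1$ has an interval colourable subgraph with $\Omega(dn/\log^4(n))$ edges.
\end{lemma}

The subgraph will be a union of many chains, each coloured inside a dyadic interval. A vertex of the smaller part passes from one chain to the next without a gap, while a vertex of the larger part is used only once. We choose the chains greedily, longest first, so that the larger part is used up slowly.

\begin{proof}
Let the parts be $A$ and $B$ with $|A|\leq|B|$, and put $\ell=\lceil\log(n)\rceil+1$ and $\lambda=64\ell^4$. If $d<4\lambda$, then a maximal forest has at least $n/2\geq dn/(8\lambda)$ edges and we are done. Otherwise, let $R$ be a power of two with $d/(8\lambda)<R\leq d/(4\lambda)$, where $1$ counts as a power of two.

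An \emph{$r$-block} is a chain $M_1,\dots,M_r$, possibly of empty matchings, with $|M_r|\geq(1-\frac1{2\ell})|M_1|$. The termwise union of two vertex-disjoint $r$-blocks is an $r$-block. We find blocks by a pigeonhole argument which also goes back to~\cite{P}.

\begin{claim}\label{cl:block}
Every subgraph of $G$ with at least $2\ell^2rn$ edges contains a non-empty $r$-block.
\end{claim}

\begin{proof}
Pass to a subgraph of minimum degree at least $2\ell^2r$. By Lemma~\ref{lem:chain} it contains a chain of $2\ell^2r$ non-empty matchings, which we cut into $2\ell^2$ consecutive chains of length $r$. If none is a block, then the last matching has size at most $n(1-\frac1{2\ell})^{2\ell^2}\leq ne^{-\ell}<1$, a contradiction.
\end{proof}

We now colour some edges of $G$. For $c=0,1,\dots,n-1$ in turn, and for each power of two $r\leq R$ dividing $c$, from largest to smallest, we perform the following \emph{step $(c,r)$}. Call a vertex of $B$ \emph{fresh} if none of its edges has yet been coloured. Call a vertex of $A$ \emph{ready} if, as the step begins, its colours are exactly $1,\dots,c$ and it has at least $\lambda(c+R)$ fresh neighbours. Choose an $r$-block between the ready and the fresh vertices with $|M_1|$ as large as possible, and give $M_i$ colour $c+i$ for each $i\in[r]$. By maximality, the following holds after the step.
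\begin{itemize}
\item[$(\star)$] There is no non-empty $r$-block between the ready vertices which were left out and the vertices which are still fresh.
\end{itemize}

At all times the colouring is proper and the colours at each vertex of $A$ form an initial segment. Each vertex of $B$ lies in at most one chosen block. So the final graph $H$ of coloured edges is interval coloured. Let $u$ be the number of vertices of $B$ which are not fresh at the end.

Let $a\in A$ and $c=d_H(a)$. From step $(c,1)$ onwards only colours greater than $c$ are used, so $a$ already had the colours $1,\dots,c$ when that step began, and was left out of it. Either $a$ was not ready, or by $(\star)$ it had no fresh neighbour afterwards. In both cases it ends with fewer than $\lambda(d_H(a)+R)$ fresh neighbours. Summing over $a$ gives
\begin{equation}\label{eq:fresh}
d(|B|-u)\leq\lambda e(H)+\lambda R|A|\leq\lambda e(H)+d|B|/4.
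\end{equation}

\begin{claim}\label{cl:used}
We have $u\leq4e(H)/R+|B|/4$.
\end{claim}

\begin{proof}
A \emph{visit} is a triple $(a,c,r)$ such that $a\in A$ lies in the block chosen at step $(c,r)$. Its \emph{end} is the largest colour that $a$ receives in this step, and the visit is \emph{short} if its end is less than $c+r$. Each block has $|M_1|$ vertices in each part, so there are $u$ visits. By the definition of a block, at most $u/(2\ell)$ of them are short.

An $R$-block has at least $R|M_1|/2$ edges, so at most $2e(H)/R$ visits have $r=R$. For a visit $(a,c,r)$ with $r<R$, let $c'$ be the multiple of $2r$ in $\{c-r,c\}$. Step $(c',2r)$ precedes step $(c,r)$; let $x$ be the number of colours at $a$ just after step $(c',2r)$. From that step onwards only colours greater than $c'$ are used, so $c'\leq x\leq c$.

First consider the visits with $x=c'$. Here $a$ was ready at step $(c',2r)$, since its number of fresh neighbours never increases, and it was left out. Fix $r$ and $c=(j-1)r$, where $j\in[n]$. By $(\star)$ and Claim~\ref{cl:block}, fewer than $4\ell^2rn$ edges join these vertices $a$ to the vertices which are fresh as step $(c,r)$ begins. Each $a$ is incident to at least $\lambda(c+R)\geq\lambda jr$ such edges, so there are at most $4\ell^2n/(\lambda j)$ choices of $a$. There are at most $\ell$ values of $r$, and $\sum_{j\leq n}1/j\leq\ell$. Hence these visits number at most $4\ell^4n/\lambda=n/16\leq|B|/8$.

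Now consider the visits with $x>c'$, so that $c'=c-r<x\leq c$. Here $x$ is the end of a visit $(a,c'',r'')$ made no later than step $(c',2r)$. If $r''<2r$, then $c''<c'$ and both are multiples of $r''$, which gives the contradiction $x\leq c''+r''\leq c'$. So $r''\geq2r$. Then $c''+r''$ is a multiple of $2r$ while $x$ is not, so $(a,c'',r'')$ is short. This short visit and $r$ together determine $(a,c,r)$, because $c=r\lceil x/r\rceil$. Hence these visits number at most $\ell\cdot u/(2\ell)=u/2$.

Altogether $u\leq2e(H)/R+|B|/8+u/2$, and the claim follows.
\end{proof}

Combining~\eqref{eq:fresh} with Claim~\ref{cl:used} gives $d|B|/2\leq(\lambda+4d/R)e(H)\leq33\lambda e(H)$. Thus $e(H)\geq dn/(132\lambda)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
Let $G$ have $n$ vertices and $m\geq1$ edges. Starting from a spanning bipartite subgraph with at least $m/2$ edges, delete vertices of minimum degree one at a time, and let $d_j$ be the minimum degree when $j$ vertices remain. Then $\sum_{j=1}^nd_j\geq m/2$. As $\sum_{j=1}^n1/j=O(\log(n))$, some $j$ satisfies $jd_j=\Omega(m/\log(n))$. Lemma~\ref{lem:large}, applied to the graph on these $j$ vertices, gives an interval colourable subgraph of $G$ with $\Omega(m/\log^5(n))$ edges. Remove these edges and repeat. As there were fewer than $n^2$ edges at the outset, none is left after $O(\log^6(n))$ rounds. The second bound follows from $\theta'(m)\leq\theta(2m)$.
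\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:lb} and~\ref{thm:polylog} place $\theta(n)$ between constant multiples of $\log(n)$ and $\log^6(n)$. We have made no attempt to optimise the exponent $6$. However, the pigeonhole argument in Claim~\ref{cl:block} and the repeated removal of subgraphs both cost logarithmic factors, so a positive answer to the following question would probably require a different approach.

\begin{question}
Is $\theta(n)=\Theta(\log(n))$?
\end{question}

The subgraphs given by Lemma~\ref{lem:large} need not be forests or biregular. Our argument therefore leaves open the question, raised in~\cite{Main}, of whether $n^{o(1)}$ graphs of these two kinds always suffice to decompose a graph on $n$ vertices.

\begin{thebibliography}{99}

\bibitem{AKS} N.~Alon, M.~Krivelevich, and B.~Sudakov. Large nearly regular induced subgraphs. \emph{SIAM J. Discrete Math.} 22 (2008), 1325--1337.

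\bibitem{ACP} A.~S. Asratian, C.~J. Casselgren, and P.~A. Petrosyan. Decomposing graphs into interval colorable subgraphs and no-wait multi-stage schedules. \emph{Discrete Appl. Math.} 335 (2023), 25--35.

\bibitem{AK} A.~S. Asratian and R.~R. Kamalian. Interval colorings of edges of a multigraph (in Russian). \emph{Appl. Math.} 5 (1987), 25--34.

\bibitem{Main} M.~Axenovich, A.~Gir\~ao, L.~Hollom, J.~Portier, E.~Powierski, M.~Savery, Y.~Tamitegama, and L.~Versteegen. A note on interval colourings of graphs. \emph{European J. Combin.} 120 (2024), 103956. arXiv:2303.04782.

\bibitem{AZ} M.~Axenovich and M.~Zheng. Interval colorings of graphs---coordinated and unstable no-wait schedules. \emph{J. Graph Theory} 104 (2023), 757--768.

\bibitem{BKPSTW} M.~Buci\'c, M.~Kwan, A.~Pokrovskiy, B.~Sudakov, T.~Tran, and A.~Z. Wagner. Nearly-linear monotone paths in edge-ordered graphs. \emph{Israel J. Math.} 238 (2020), 663--685. arXiv:1809.01468.

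\bibitem{Ho} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{P} L.~Pyber. Regular subgraphs of dense graphs. \emph{Combinatorica} 5 (1985), 347--349.

\bibitem{RW} V.~R\"odl and B.~Wysocka. Note on regular subgraphs. \emph{J. Graph Theory} 24 (1997), 139--154.

\bibitem{S} S.~V. Sevastianov. Interval colorability of the edges of a bipartite graph (in Russian). \emph{Metody Diskret. Analiz.} 50 (1990), 61--72.

\end{thebibliography}

\end{document}
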